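\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\VR}{\textit{VR}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\def\Z{\mathbb Z}
\newcommand{\A}{\ensuremath{\mathbf{A}}}
\newcommand{\B}{\ensuremath{\mathbf{B}}}

\begin{document}

\title{Advantage in the discrete Voronoi game\\ on planar graphs, trees and graphs of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the discrete Voronoi game two players take turns placing pebbles on a graph for $t$ rounds, and each vertex goes to the owner of the nearest pebble. Gerbner, M\'esz\'aros, P\'alv\"olgyi, Pokrovskiy and Rote found graphs on which the second player wins almost everything, and asked what happens on planar graphs. We show that he can do this on planar graphs of maximum degree~$3$. In fact, a minor-closed class guarantees the first player a positive fraction of the vertices if and only if it has bounded treewidth. We also construct trees on which she gets less than one third of the vertices for every $t\ge5$, with a share tending to $3/10$. Finally, on graphs of maximum degree $\Delta$ we raise the second player's guarantee from about $1/(2\Delta)$ to about $1/\Delta$, which is best possible.
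\end{abstract}

\section{Introduction}

When two companies open shops in the same region and every customer visits the nearest shop, each company must choose its sites with the replies of its rival in mind. The \emph{Voronoi game} of Ahn, Cheng, Cheong, Golin and van Oostrum~\cite{ACCGO} is a basic model of this competition.

We consider its discrete version. The board is a connected graph $G$ with $n\ge 2t$ vertices. In each of $t$ rounds, first player \A\ (she) and then player \B\ (he) claims a free vertex by putting a pebble on it. Afterwards every vertex goes to the player who has a pebble nearest to it. If both do, each gets half of the vertex.

Teramoto, Demaine and Uehara~\cite{TDU} studied the complexity of this game and its outcome on complete $k$-ary trees, and Kiyomi, Saitoh and Uehara~\cite{KSU} solved it on paths. Guarantees for the first player are also known for variants in which she places all her pebbles at once, on trees~\cite{BBDS} and in Euclidean space~\cite{BDMS,BW}. The work closest to ours is that of Gerbner, M\'esz\'aros, P\'alv\"olgyi, Pokrovskiy and Rote~\cite{GMPPR}, who introduced the following quantity.

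\begin{defi}
The \emph{Voronoi ratio} $\VR(G,t)$ is the fraction of the vertices of $G$ that \A\ receives when both players play the $t$-round game optimally.
\end{defi}

They proved that for every $t$ the ratio can be arbitrarily small, even when the maximum degree is~$3$. Their examples come from grids of high dimension, and they asked how much \A\ can secure on a planar graph. One might expect a constant: for customers in the Euclidean plane, the centerpoint theorem gives her one third in the one-round game. Our main result, proved in Section~\ref{sec:planar}, shows that there is no such constant.

\begin{thm}\label{thm:planar}
For all integers $m\ge s\ge3$ there is a planar graph $G_{s,m}$ with maximum degree $3$, treewidth at most $s+1$ and at most $2s^2m^3$ vertices, on which \B\ has a strategy that leaves \A\ at most a fraction
\[
t\left(\frac1s+\frac{2s+2}{m}\right)
\]
of the vertices after each round $t$. In particular, for every $t$ and $\eps>0$ some planar graph $G$ of maximum degree $3$ has $\VR(G,t)<\eps$.
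\end{thm}

The treewidth of these graphs has to grow, and at the rate at which it does.

\begin{thm}\label{thm:tw}
If $G$ has treewidth at most $k$, then $\VR(G,1)\ge\frac1{2k+2}$, and $\VR(G,t)\ge\frac1{4k+4}$ for every $t$.
\end{thm}

Thus for $k\ge4$ the infimum of $\VR(G,1)$ over graphs of treewidth at most $k$ lies between $\frac1{2k+2}$ and $\frac1{k-1}$, and for every fixed $t$ the infimum of $\VR(G,t)$ is $\Theta(1/k)$. Robertson and Seymour~\cite{RS5} proved that a minor-closed class either contains all planar graphs or has bounded treewidth. So the two theorems settle the question for every such class.

\begin{cor}
Let $\mathcal G$ be a minor-closed class of graphs and let $t\ge1$. Then $\VR(G,t)$ is bounded away from $0$ on $\mathcal G$ if and only if $\mathcal G$ has bounded treewidth.
\end{cor}

In Section~\ref{sec:trees} we turn to trees. It is shown in~\cite{GMPPR} that \A\ always gets $1/4$ of a tree, that she gets $1/3$ when $t=2$, and that for every $t\ge2$ she can be held to $1/3+\eps$. The authors asked whether $1/3$ remains guaranteed for more rounds. It does not.

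\begin{thm}\label{thm:trees}
For every $t\ge5$ and $\eps>0$ there is a tree $T$ with
\[
\VR(T,t)<\frac{3t-4}{10t-16}+\eps .
\]
\end{thm}

The fraction equals $11/34<1/3$ for $t=5$ and decreases to $3/10$.

In Section~\ref{sec:degree} we ask how large the ratio can be when the maximum degree is $\Delta$. For $t\ge2$ the results of~\cite{GMPPR} place the answer, for large graphs, between $1-\frac1\Delta$ and $1-\frac1{2\Delta}$. We close this gap.

\begin{thm}\label{thm:degree}
If $G$ has $n$ vertices and maximum degree $\Delta\ge2$, then for every $t$
\[
\VR(G,t)\le1-\frac1\Delta+\frac1{n\Delta}.
\]
For all $\Delta\ge3$, $t\ge1$ and $\eps>0$, some planar graph $G$ of maximum degree $\Delta$ has $\VR(G,t)>1-\frac1\Delta-\eps$.
\end{thm}

The guarantees in Theorems~\ref{thm:tw} and~\ref{thm:degree} come from two lemmas about arbitrary graphs, which we prove first.

\section{Two general bounds on $\VR(G,t)$}\label{sec:general}

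The first lemma extends the fact that a central vertex wins half of a tree in one round~\cite{TDU}. It rests on the observation that if $v$ lies on a shortest path, then no vertex is closer than $v$ to both ends of the path.

\begin{lem}\label{lem:sep}
Let $S$ be a set of vertices such that every component of $G-S$ has at most $n/2$ vertices. Then $\VR(G,1)\ge\frac1{2|S|}$.
\end{lem}

\begin{proof}
Arrange the vertices in a cyclic order in which each component of $G-S$ is consecutive, and let $\pi$ be the shift by $\lfloor n/2\rfloor$ places. No component contains both $q$ and $\pi(q)$, so every path between them meets $S$. Hence some $v\in S$ lies on a shortest path from $q$ to $\pi(q)$ for at least $n/|S|$ vertices $q$.

Let \A\ claim $v$, and let \B\ claim $b$. For each of these vertices $q$,
\[
\dist(q,b)+\dist(b,\pi(q))\ge\dist(q,v)+\dist(v,\pi(q)).
\]
So if \B\ wins one of $q$ and $\pi(q)$ outright, then \A\ wins the other outright. In every case her shares of the two add up to at least $1$. A vertex occurs in at most two of the pairs $(q,\pi(q))$, so she receives at least $n/(2|S|)$.
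\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tw}]
A graph of treewidth at most $k$ has a set $S$ as in Lemma~\ref{lem:sep} with $|S|\le k+1$, see~\cite{RS2}. This gives the first bound. The second follows from the inequality $\VR(G,t)\ge\frac12\VR(G,1)$, which holds for all $G$ and $t$ by~\cite{GMPPR}.
\end{proof}

The second lemma is a guarantee for \B. As in~\cite{GMPPR}, the proof uses strategy stealing. The argument there secures half of the region won by a single reply. We avoid losing this half by keeping several replies available until the last move.

\begin{lem}\label{lem:steal}
Suppose that \A\ opens the $t$-round game at $v$. Let $k\ge2$, let $x_1,\dots,x_k\ne v$ be vertices, not necessarily distinct, and let $H$ be the set of vertices that are strictly closer to some $x_j$ than to $v$. Then \B\ can secure at least $|H|/k$ vertices.
\end{lem}

\begin{proof}
The game is finite with perfect information. So it is enough to fix a strategy of \A\ that opens at $v$, and to find one play against it that gives \B\ at least $|H|/k$.

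We play against this strategy on two boards, both opened at $v$. On the first board \B\ replies with $x_1$. From then on, he copies each move of \A\ to the other board, and she answers there. If he already owns the vertex to be copied, he claims any free vertex instead. She cannot own it on that board: her pebbles there are $v$ and vertices already copied, and all of these were occupied on the board where she has just moved.

We stop when the first game is complete and the second lacks only the last move of \B. Call the first game \emph{game~$1$}. For $j=2,\dots,k$, obtain \emph{game~$j$} by finishing the second game with $x_j$, or with any free vertex if $x_j$ is taken. In the pair of games $1$ and $j$, every pebble of \A\ other than $v$ is a pebble of \B\ in the other game. It follows that each of $x_1$ and $x_j$ belongs to \B\ in at least one of the two games.

Let $q\in H$, and choose $j\ge2$ such that $x_1$ or $x_j$ is strictly closer to $q$ than $v$ is. Let $r$ be the least distance from $q$ to a pebble in game $1$ or game $j$. Then $r<\dist(q,v)$, and \B\ has a pebble at distance $r$ in one of these games. If \A\ has none in that game, he wins $q$ there. Otherwise $q$ is tied there, and her pebble at distance $r$ is his in the other game, where he again gets at least half of $q$. So his shares of $q$ in games $1$ and $j$ add up to at least $1$.

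Summing over $H$, he receives at least $|H|$ in the $k$ games together, and hence at least $|H|/k$ in one of them.
\end{proof}

\section{Planarity gives no lower bound on the Voronoi ratio}\label{sec:planar}

In this section we prove Theorem~\ref{thm:planar}. We begin with the idea. The graph is a long cylinder made of vertical columns, with ramps that lead upwards from each column to the next. Higher ramps are more expensive, so a long shortest path changes columns near its lower end. Player \B\ answers a pebble by moving it to the next column. For nearly all customers far above, this saves an expensive ramp. For customers far below, it costs at most a cheaper ramp. He then slides the pebble down by an amount between the two prices, and both groups prefer his pebble.

\paragraph{Construction:}
Put $h=sm$ and $L=mh$, and note that $L\ge h+m$. For each $j\in\Z_s$, \emph{column} $j$ is a path with vertices $(0,j),(1,j),\dots,(mL,j)$. We call the first coordinate the \emph{height}. For each $i=1,\dots,m$ and $j\in\Z_s$, add a new path of length $h+i$ from $(iL-h,j)$ to $(iL,j+1)$, called a \emph{ramp of level~$i$}. This is the graph $G_{s,m}$.

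Its maximum degree is $3$. It can be drawn on a cylinder without crossings, so it is planar. The rotation $\rho$ that takes each column to the next is an automorphism.

To bound the treewidth, consider the rings formed by the $s$ column vertices at each of the heights $0$, $iL-h$ and $iL$. The graph is a subdivision of a graph on these rings, in which consecutive rings $u_0,\dots,u_{s-1}$ and $w_0,\dots,w_{s-1}$ are joined only by edges $u_jw_j$ and $u_jw_{j+1}$. The bags
\[
\{w_0,\dots,w_{j+1}\}\cup\{u_j,\dots,u_{s-1}\},\qquad j=0,\dots,s-2,
\]
taken ring after ring, form a path decomposition of width $s+1$. Subdividing edges does not increase the treewidth.

A column vertex $(x,j)$ has \emph{level} $i$ if $(i-1)L\le x<iL$, and the vertices of height $mL$ have level $m$. Inner vertices of a ramp have the level of the ramp. A column vertex of level $i$ is \emph{ordinary} if its height is at most $iL-h$. Write
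\[
f_i(k)=i+(i+1)+\dots+(i+k-1),\qquad f_i(0)=0 .
\]

\begin{lem}\label{lem:dist}
Let $p=(x,j)$ be ordinary of level $i$, and let $q=(x',j')$ be any column vertex with $x'\ge(i+s-2)L$. Let $k\in\{0,\dots,s-1\}$ satisfy $k\equiv j'-j\pmod s$. Then
\[
\dist(p,q)=x'-x+f_i(k).
\]
\end{lem}

\begin{proof}
A path from $p$ to $q$ consists of column edges and whole ramps. Call its length minus $x'-x$ its \emph{excess}. A column edge contributes $0$ to the excess when it is used upwards and $2$ when it is used downwards. A ramp of level $l$ contributes $l$ upwards and $2h+l$ downwards.

Climbing through the ramps of levels $i,\dots,i+k-1$ gives a path of excess $f_i(k)\le(s-1)m<h$. So a shortest path uses no ramp downwards and descends by less than $h$ in total. It therefore uses no ramp of level below $i$, and no two ramps of the same level. The number of its ramps is congruent to $k$ modulo $s$, so it is at least $k$. Hence the excess is at least $f_i(k)$.
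\end{proof}

Let $n$ be the number of vertices of $G_{s,m}$, and put $\delta=\frac1s+\frac{2s+2}m$.

\begin{lem}\label{lem:reply}
For every vertex $v$ of $G_{s,m}$ there are a vertex $v^*$ and a set $X(v)$ of at most $\delta n$ vertices such that $\dist(v^*,q)<\dist(v,q)$ for all $q\notin X(v)$.
\end{lem}

\begin{proof}
Let $i$ be the level of $v$. Choose $j$ so that $v$ lies in column $j$, or inside a ramp from column $j$ to column $j+1$. Let $X(v)$ consist of the vertices that are not ordinary, the vertices of column $j$, and the vertices whose level differs from $i$ by less than $s$.

At most $smh$ column vertices are not ordinary, and the ramps have at most $2smh$ inner vertices. Since $n\ge smL$, these make up a fraction at most $3h/L=3/m$ of the graph. The ordinary vertices are spread evenly over the $s$ columns and over the $m$ levels. Therefore
\[
|X(v)|\le\left(\frac3m+\frac1s+\frac{2s-1}m\right)n=\delta n .
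\]
The same count gives $n\le smL+3smh\le2s^2m^3$.

Let $q\notin X(v)$ have level $i'$. Call $q$ \emph{high} if $i'\ge i+s$, and \emph{low} if $i'\le i-s$. We need two consequences of Lemma~\ref{lem:dist}.

Suppose that $q$ is high and that $w$ is an ordinary vertex of column $j$ with level $i$ or $i+1$. The lemma applies to $w$ and $q$, with $k\ge1$ because $q$ is not in column $j$. Replacing $w$ by $\rho w$ lowers $k$ by one, so
\begin{equation}\label{eq:high}
\dist(\rho w,q)\le\dist(w,q)-i .
\end{equation}

Suppose that $q$ is low and that $x,x'\ge(i-2)L$ are heights. Now the lemma applies with $q$ as the lower vertex. Moving the upper vertex from column $j$ to column $j+1$ either resets $k$ to $0$, or increases $f_{i'}(k)$ by $i'+k\le i'+s-2\le i-2$. Hence
\begin{equation}\label{eq:low}
\dist\bigl((x',j+1),q\bigr)\le\dist\bigl((x,j),q\bigr)+(x'-x)+i-2 .
\end{equation}

\textbf{Case 1:} $v=(x,j)$ is a column vertex. Put $v^*=(x-i+1,j+1)$. Its height is at least $(i-1)(L-1)\ge\max\{0,(i-2)L\}$. If $q$ is low, then \eqref{eq:low} gives $\dist(v^*,q)\le\dist(v,q)-1$.

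Let $q$ be high, so that $i<m$. A shortest path from $v$ to $q$ contains an ordinary vertex $w$ of column $j$ with level $i$ or $i+1$. Indeed, either $v$ is ordinary itself, or it lies on the stretch of degree-two vertices between the ordinary vertices $(iL-h,j)$ and $(iL,j)$. By~\eqref{eq:high},
\[
\dist(\rho v,q)\le\dist(v,w)+\dist(\rho w,q)\le\dist(v,q)-i .
\]
Since $v^*$ is only $i-1$ steps from $\rho v$, it is strictly closer to $q$ than $v$ is.

\textbf{Case 2:} $v$ lies inside the ramp from $w^-=(iL-h,j)$ to $w^+=(iL,j+1)$. Say it is $y$ steps before $w^+$, where $0<y<h+i$. Put $v^*=(iL-y+1,j+1)$. Its height is at least $(i-1)L$, and it is $y-1$ steps from $w^+$. So we are done if $\dist(v,q)=y+\dist(w^+,q)$. Assume instead that
\[
\dist(v,q)=h+i-y+\dist(w^-,q)<y+\dist(w^+,q).
\]
If $q$ were high, Lemma~\ref{lem:dist} and the identity $f_i(k)=i+f_{i+1}(k-1)$ for $k\ge1$ would give $\dist(w^-,q)=h+i+\dist(w^+,q)$. This contradicts the assumption, as $y<h+i$. So $q$ is low, and \eqref{eq:low} gives
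\[
\dist(v^*,q)\le\dist(w^-,q)+(h-y+1)+i-2=\dist(v,q)-1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
It remains to give the strategy. Whenever \A\ claims a vertex $v$, player \B\ claims $v^*$ if it is free, and any free vertex otherwise.

Consider the position after round $t$, and a vertex $q$ that lies in none of the $t$ sets $X(v)$ of the pebbles of \A. Let $v$ be a pebble of hers nearest to $q$. The vertex $v^*$ is occupied and is strictly closer to $q$, so it belongs to \B. Thus \B\ wins $q$ outright, and \A\ receives at most $t\delta n$ vertices. For the last assertion, take $m=s^2$, so that $\delta\le4/s$, and let $s$ be large.
\end{proof}

\section{Trees}\label{sec:trees}

Our tree is built from a device of~\cite{GMPPR}: a path carrying large bunches of leaves at doubling distances, on which a pebble controls the path up to the next pebble. In~\cite{GMPPR} there are far more bunches than rounds, so the bunches claimed during play are negligible. We tie their number to $t$, and \B\ uses the rounds to wear down the territory of \A. We first analyze a simpler game.

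Let $t\ge5$ and $\theta=2t-4$. The \emph{line game} has cells $0,1,\dots,K$, where $K=4\theta+3$. Cell $0$ has weight $\theta+1$ and every other cell has weight $1$, so the total weight is $5\theta+4=10t-16$. The players claim free cells for $t$ rounds, with \A\ starting. Our strategy will ensure that cell $0$ is claimed in the first round. A \emph{gap} is a maximal run of free cells, and it belongs to the player who claimed the cell immediately to its left. At the end, the players receive their claimed cells and their gaps.

\begin{lem}\label{lem:line}
In the line game, \B\ can hold \A\ to a weight of at most $\theta+t=3t-4$.
\end{lem}

\begin{proof}
A move splits a gap into a left part, which keeps its owner, and a right part, which goes to the mover. Either part may be empty. So a move of \A\ increases her number of gaps by at most one. We say that \B\ \emph{takes} a gap when he claims its first cell, after which the rest of it is his. A gap is \emph{long} if it has more than $\theta$ cells.

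\paragraph{Strategy:}
If \A\ opens at cell $0$, then \B\ takes her only gap in every round. If she opens elsewhere, he claims cell $0$. In later rounds, if she has two long gaps he takes the shorter one, and otherwise he takes her longest gap. Ties are broken arbitrarily. Whenever she has no gap, he claims any free cell.

\paragraph{Analysis of the strategy:}
If \A\ opens at cell $0$, she ends without a gap, with weight $(\theta+1)+(t-1)=\theta+t$.

Suppose that she opens elsewhere. Then she has at most one gap after each move of \B, and at most two before it. If at some turn of \B\ from round $2$ on she has at most one long gap, then she has no long gap after that move, nor after any later move of his. She then ends with her $t$ cells and at most $\theta$ more. So assume for a contradiction that she has two long gaps at each of his turns $2,\dots,t$.

Let $E$ be the sum of $\ell-\theta$ over the lengths $\ell$ of all long gaps of both players. Write $E_2$ and $E_t$ for its values just before his moves in rounds $2$ and $t$. Then $E_t\ge2$. Between these two moments there are $2t-4=\theta$ moves. Each is made in a long gap: his by the strategy, and hers because the right part must be long. So each lowers $E$ by at least $1$. A move of \A\ in her own gap must leave two long parts, and it lowers $E$ by $\theta+1$.

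At the first of the two moments there are $K-2=4\theta+1$ free cells, so $E_2\le2\theta+1$. If there are at least three long gaps at that moment, then $E_2\le\theta+1$ and $E_t\le1$. If \A\ plays in her own gap between the two moments, then $E_t\le2\theta+1-\theta-\theta=1$. Both are impossible.

So at the first moment the only long gaps are her two, of lengths $a\ge b$ with $b\le2\theta$, and she does not play in her own gap. As \B\ always takes the shorter one, she keeps a gap of length at least $a$. Together with her other long gap, this gives $E_t\ge a-\theta+1$. On the other hand,
\[
E_t\le(a-\theta)+(b-\theta)-\theta\le a-\theta,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
Take a path with marked vertices $p_0,\dots,p_K$ in this order, where $\dist(p_i,p_{i+1})=2^i$. Attach $(\theta+1)N$ leaves to $p_0$ and $N$ leaves to every other $p_i$. The resulting tree $T$ has $(10t-16)N+2^K$ vertices. We give \emph{index} $i$ to $p_i$, to the leaves attached to it, and to the vertices of the path strictly between $p_i$ and $p_{i+1}$.

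Player \B\ simulates the line game. He reads a move of \A\ with index $i$ as a claim of cell $i$ if that cell is free. Otherwise he reads it as a claim of cell $i+1$ if that cell exists and is free, and failing this as a claim of any free cell. When the strategy of Lemma~\ref{lem:line} claims cell $l$, he claims $p_l$. This vertex is free, since an earlier pebble on it would have caused cell $l$ to be claimed.

Suppose that \B\ receives cell $l$ in the line game. We show that $p_l$ is strictly closer to him than to \A. This is clear if he claimed cell $l$. Otherwise he claimed some cell $i<l$, and the cells $i+1,\dots,l$ are free. By the reading rule, \A\ has no pebble with index in $\{i,\dots,l\}$. Her pebbles of smaller index reach $p_l$ only through his pebble on $p_i$. Her pebbles of larger index are at distance at least $2^l>\dist(p_i,p_l)$ from $p_l$.

Hence \B\ gets all leaves attached to such vertices $p_l$, apart from at most $t$ leaves claimed by \A. She receives at most $(3t-4)N+2^K+t$ vertices, and the theorem follows for large $N$.
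\end{proof}

\section{Graphs with bounded degree}\label{sec:degree}

The upper bound in Theorem~\ref{thm:degree} was proved in~\cite{GMPPR} for $t=1$, and Lemma~\ref{lem:steal} extends it to all $t$ with no loss. For the examples we use the star-shaped construction of~\cite{GMPPR}, with our planar graphs as its branches.

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Let \A\ open at $v$, and list the neighbors of $v$ as $x_1,\dots,x_\Delta$, with repetitions if necessary. Every vertex other than $v$ is strictly closer to some $x_j$ than to $v$. By Lemma~\ref{lem:steal}, \B\ secures at least $(n-1)/\Delta$ vertices. This is the upper bound.

For the examples, choose $s$ and $m$ with $t\delta<\eps$. Take $\Delta$ copies of $G_{s,m}$, and join a new vertex $c$ to the vertex $(0,0)$ of each copy. The graph is planar and has maximum degree $\Delta$. Player \A\ opens at $c$. She answers each move $v$ of \B\ with the vertex $v^*$ of the same copy if it is free, and arbitrarily otherwise.

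Consider a vertex $q$ in a copy that does not contain the last pebble of \B. Suppose that $q\notin X(v)$ for all his pebbles $v$ in that copy, and let $v$ be a pebble of his nearest to $q$. If $v$ lies in another copy, then $c$ is strictly closer to $q$. If it lies in the same copy, then $v^*$ is occupied and strictly closer, so it belongs to \A. In both cases she wins $q$. Thus \B\ receives at most a fraction $(1+t\delta)/\Delta<1/\Delta+\eps$ of the vertices.
\end{proof}

\subsection*{Remarks}

We have not found the exact guarantee for trees. The infimum of $\VR(T,t)$ over all trees and all $t$ lies between $1/4$, by~\cite{GMPPR}, and $3/10$. We do not improve the lower bound, and Theorem~\ref{thm:trees} does not decide whether \A\ always gets one third for $t=3$ and $t=4$.

With $m=s^2$, Theorem~\ref{thm:planar} gives planar graphs on $n$ vertices with $\VR(G,t)\le5t\,n^{-1/8}$. Every planar graph has a set $S$ as in Lemma~\ref{lem:sep} of size $O(\sqrt n)$, see~\cite{LT}, and so $\VR(G,t)=\Omega(n^{-1/2})$. What is the right exponent? For treewidth $k$, our one-round bounds differ by a factor of about $2$, and our upper bound grows linearly with $t$ while the lower bound does not. Can \A\ secure a fraction independent of $k$ once $t$ is large compared with $k$?

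\end{document}
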